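\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\Nl}{N_{\mathrm{local}}}
\newcommand{\Na}{N_{\mathrm{atom}}}
\newcommand{\tr}{^{\mathsf T}}

\begin{document}

\title{Training Neural Network Potentials on All Atomic Forces\\
at a Cost Sublinear in the Number of Neighbors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Artificial neural network (ANN) potentials learn much more from atomic forces than from energies alone, but a force-training step visits all $\Nl$ neighbors of every atom.
Data augmentation with Gaussian process regression avoids these visits.
It needs 10 to 40 synthetic structures per reference structure, however, and does not bound the deviation from force training.
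Here, we show that the force loss and its weight gradient can be evaluated without synthetic data and without visiting most neighbors.
The descriptor Jacobian is split into a part that is summed on a mesh and a thin shell at the cutoff sphere.
We prove two bounds that hold for the usual cosine cutoff and for every condensed-phase structure with a minimum interatomic distance.
Any precision is reached with $\mathcal O(\sqrt{\Nl})$ operations per atom, up to logarithms, whereas existing exact force-training methods are linear in $\Nl$.
With only polylogarithmically many operations per atom, the error is no larger than the contribution of $\mathcal O(\log\Nl)$ single neighbors.
At fixed relative tolerance, the cost of training on all forces is therefore bounded independently of the cutoff radius.
These results are asymptotic operation counts, and no numerical benchmarks are reported.
\end{abstract}

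\maketitle

\section{Introduction}

Reactions at electrode--electrolyte interfaces involve several kinds of bonding and call for structure models that are too large for routine first-principles simulation.
Artificial neural network (ANN) potentials~\cite{bp} make such models accessible, provided that enough reference data can be afforded.
A reference calculation for $N$ atoms yields one energy and $3N$ force components, so most of its information is lost unless the forces enter the training.

Forces are more expensive to train on than energies.
Descriptors can be computed once and stored, whereas a predicted force depends on the current network response of all $\Nl$ atoms within range.
Cooper et al.\ avoided this dependence by converting forces into approximate energies of displaced structures~\cite{cooper}.
Yeu et al.\ replaced the underlying Taylor expansion with Gaussian process regression (GPR)~\cite{yeu}.
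In benchmarks on lithium--ethylene carbonate interfaces, their GPR-ANN method matched direct force training with $M=10$ to $40$ synthetic structures per reference structure, at a cost that is essentially independent of the cutoff radius.
The agreement is empirical, and the network has to be evaluated on $M+1$ times as many atoms.

Direct force training can also be organized efficiently.
Smith et al.\ showed that the gradient of the force loss is a single directional derivative, which costs a few force evaluations~\cite{smith}.
Moment expansions remove the sums over pairs of neighbors~\cite{mtp,ace}, also for established angular descriptors~\cite{nagai}, and descriptor derivatives can be recomputed instead of stored~\cite{maslov}.
All of these methods still traverse the neighbor list in every step.

Sums over many neighbors are traditionally accelerated with a mesh~\cite{pme,pfft,potts}.
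In machine-learning potentials, meshes are used for an additional smooth long-range term, and the finite-cutoff part is left to a neighbor list~\cite{liang,guo}.
Standard error bounds for mesh methods require a kernel that is smooth away from the origin.
Descriptors violate this condition: with the cosine cutoff, their gradient has a kink on the entire cutoff sphere.

In this article, we show that the kink can be handled without a full neighbor list.
The resulting method keeps the descriptors, the network, and all force labels, and its deviation from direct force training is bounded for every value of the weights.
To our knowledge, it is the first force-training method with such a guarantee whose cost is sublinear in $\Nl$.

The \emph{Results} section first examines the limits of data augmentation and of direct force training, and then describes the new method and its error bounds.
A comparison of costs follows.
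The estimates behind the main theorem are proved in the \emph{Methods} section.

\section{Results}

\subsection{Structures and descriptors}

Consider a periodic structure with atoms at $x_1,\dots,x_N$, cell vectors $b_1,b_2,b_3$, and lattice $\Lambda$.
We write $R$ for the cutoff radius and make two assumptions.

\smallskip\noindent
\textbf{(A1) Condensed phase.}
Distinct atoms, including periodic images, are at least a distance $a$ apart, $R\ge4a$, and $|b_1||b_2||b_3|\le C_0Na^3$.

\smallskip\noindent
No order or randomness of the positions is required, and slabs with a fixed vacuum fraction are included.
The neighbor count $\Nl$ is proportional to
\begin{equation}
 \nu=(R/a)^3 .
\end{equation}

\noindent
\textbf{(A2) Descriptors.}
The energy is $E=\sum_i\mathrm{ANN}_{t_i}(A_i;w)$, with species $t_i$, weights $w$, and $D$ neighbor sums per atom,
\begin{equation}\label{eq:A}
 A_{id}=\sum_{j\ne i}c_{jd}\,\phi_d(x_j-x_i),\qquad
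 \phi_d(x)=\begin{cases}u_d(r/R)\,p_d(\hat x),&r<R,\\0,&r\ge R.\end{cases}
\end{equation}
Here $r=|x|$, $\hat x=x/r$, and the sum includes periodic images.
The species weights satisfy $|c_{jd}|\le1$, and $p_d$ is a polynomial.
The function $u_d$ is analytic in a complex neighborhood of $[0,1]$ and has a zero of order at least $q+1$ at $1$, where $q\ge1$.

\smallskip
The cosine cutoff $f_c=\frac12[1+\cos(\pi r/R)]$ has $q=1$.
Any map from $A_i$ to invariant, normalized descriptors is counted as part of $\mathrm{ANN}_{t_i}$, which we assume to be smooth and to cost $N_w\ge D$ operations.
Assumption (A2) covers the atomic cluster expansion and moment tensors with analytic radial bases~\cite{mtp,ace}.
It also covers the Chebyshev descriptor~\cite{cheb} used in Ref.~\cite{yeu}, with angular functions that are polynomials in the cosine of the bond angle, as implemented in \ae net.
Indeed, with $f_j=c_jf_c(|x_j-x_i|)$ and bond directions $e_j$, the multinomial theorem gives the known factorization~\cite{nagai}
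\begin{equation}
 \sum_{j<k}f_jf_k\,(e_j\cdot e_k)^l
 =\frac12\sum_{|\gamma|=l}\frac{l!}{\gamma!}\Bigl(\sum_jf_j\,e_j^{\gamma}\Bigr)^2-\frac12\sum_jf_j^2 .
\end{equation}
Sums with different cutoff radii are treated separately.
Throughout, $C$ and the constants in $\mathcal O(\cdot)$ depend only on $C_0$ and the functions $u_d,p_d$.
Vector norms are Euclidean, and matrix norms are spectral.

\subsection{Energy training and data augmentation}

Energy training costs $\mathcal O(N_w)$ operations per atom and epoch once the $A_i$ are stored, and augmentation multiplies this by $M+1$.
A counting argument shows that $M$ cannot stay constant in general.

Suppose that there are $N_\sigma$ reference structures with $\Na=N_\sigma N$ atoms in total.
Let $K$ be the rank of the derivative of all predicted forces on these structures with respect to $w$.
The weight changes that leave all training energies stationary form a subspace of codimension at most $N_\sigma(M+1)$.
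Those that leave all forces stationary form a subspace of codimension $K$.
The first subspace can lie inside the second only if
\begin{equation}\label{eq:M}
 M+1\ge \frac{K}{N_\sigma}=\frac{K}{\Na}\,N .
\end{equation}
Otherwise, some weight change alters the forces at first order and is invisible to the augmented energies at that order.
This holds for any choice of displacements and any surrogate model.

For the adsorbate benchmark of Ref.~\cite{yeu}, with 1964 weights and 200 structures, the right-hand side is below 10, consistent with the multiples found there.
If $K$ and $\Na$ are fixed and the data come from fewer, larger interface models, the required $M$ grows linearly with $N$.

\subsection{Direct force training}

Let $J=\partial A/\partial x$ be the $ND\times3N$ Jacobian of Eq.~\eqref{eq:A}, and let $g(w)$ collect the vectors $g_i=\partial\,\mathrm{ANN}_{t_i}/\partial A_i$.
The predicted forces are $-J\tr g$.
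The loss is $\mathcal L=(1-\alpha)\mathcal L^{\mathrm{energy}}+\alpha\mathcal L^{\mathrm{force}}$, and each structure contributes
\begin{equation}\label{eq:loss}
 \mathcal L^{\mathrm{force}}=\tfrac12\|z\|^2,\qquad z=J\tr g+F^{\mathrm{ref}},\qquad
 \nabla_w\mathcal L^{\mathrm{force}}=\Bigl(\frac{\partial g}{\partial w}\Bigr)\tr Jz .
\end{equation}
With $v=Jz$ held fixed, the gradient is that of the scalar $\sum_iv_i\cdot g_i(w)$, which backpropagation provides in $\mathcal O(N_w)$ operations per atom~\cite{smith,pearlmutter}.
The neighbors thus enter only through one product with $J\tr$ and one with $J$.
Direct summation needs $\mathcal O(D\Nl)$ operations per atom for these products, and this is the term that we reduce.

For a function $f$ on $\mathbb R^3$, define the $N\times N$ matrix
\begin{equation}
 T[f]_{ij}=\sum_{\lambda\in\Lambda}f(x_j+\lambda-x_i).
\end{equation}
Introduce the dimensionless kernels $\kappa_{d\beta}=R\,\partial_\beta\phi_d$ for $\beta=1,2,3$, with $\kappa_{d\beta}(0)=0$.
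For atomic displacements $y$,
\begin{equation}\label{eq:J}
 (Jy)_{id}=\frac1R\sum_{\beta}\Bigl[\sum_jT[\kappa_{d\beta}]_{ij}\,c_{jd}\,y_{j\beta}
 -y_{i\beta}\sum_jT[\kappa_{d\beta}]_{ij}\,c_{jd}\Bigr].
\end{equation}
The last sum over $j$ does not depend on $y$ and is stored exactly.
It remains to apply $3D$ matrices of the form $T[\kappa]$.
Equation~\eqref{eq:J} also sets the scale for errors: a typical neighbor contributes an entry of order $1/R$, and all neighbors together give $\|J\|\le C\nu/R$.

\subsection{Splitting the kernels at the cutoff sphere}

We write each kernel as a smooth part plus a remainder confined to the shell $R-h\le r\le R$.
The smooth part is summed on a mesh with about $(a/h)^3$ points per atom, and the shell can be treated in two ways.

The first is to sum it from a list.
A shell much thinner than $a$ may contain many atoms around a particular center, but we show that the average number is at most $C(R/h+hR^2/a^3)$ for every structure.
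Both this number and the mesh size are of order $\sqrt\nu$ when $h=a\nu^{-1/6}$.

The second is to take $h=a$, smooth the remainder, and place it on the mesh as well.
This changes the interaction with up to $\nu^{2/3}$ neighbors of each atom.
Adding the magnitudes of these changes gives an error bound of order $\nu^{1/3}$ single neighbors for the cosine cutoff.
The changes cancel almost completely, however, for every arrangement of the atoms.

\begin{theorem}\label{thm}
Under \textup{(A1)} and \textup{(A2)}, the following approximations $\widetilde J$ of $J$ can be constructed.
They do not depend on the weights.

\smallskip\noindent
\textup{(a) Mesh and shell list.}
For $0<\varepsilon\le\frac12$ and $\ell=\log(N\nu/\varepsilon)$,
\begin{equation}
 \|J-\widetilde J\|\le\varepsilon/R ,
\end{equation}
and products with $\widetilde J$ and $\widetilde J\tr$ cost $\mathcal O\bigl(D(\ell\sqrt\nu+\ell^4)\bigr)$ operations per atom.

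\smallskip\noindent
\textup{(b) Mesh only.}
For every integer $n\ge2$,
\begin{equation}
 \|J-\widetilde J\|\le \frac{C(\eta+2^{-n}\nu)}{R},\qquad
 \eta=\begin{cases}\log\nu,&q=1,\\ \nu^{-(q-1)/3},&q\ge2,\end{cases}
\end{equation}
and products with $\widetilde J$ and $\widetilde J\tr$ cost $\mathcal O\bigl(Dn^3\log(Nn)\bigr)$ operations per atom.

\smallskip\noindent
In both cases, the memory per atom obeys the same bound as the operation count.
\end{theorem}

With $n=\lceil2\log_2\nu\rceil$, part (b) has polylogarithmic cost and error $\mathcal O(\eta/R)$.
For the cosine cutoff, this is the contribution of $\mathcal O(\log\Nl)$ of the $\Nl$ neighbors.
For smoother cutoffs, it is a vanishing fraction of a single neighbor.

\subsection{Mesh-based force training}

For each structure in a batch, a training step proceeds as follows.
\begin{enumerate}
\item Evaluate the atomic energies and $g$ from the stored, exact $A_i$.
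\item Compute the force residual $\tilde z=\widetilde J\tr g+F^{\mathrm{ref}}$.
\item Compute $v=\widetilde J\tilde z$.
\item Backpropagate $\alpha\sum_iv_i\cdot g_i(w)$, with $v$ fixed, together with the energy term.
\end{enumerate}
The result is the exact gradient of the loss $\widetilde{\mathcal L}$ obtained by replacing $J$ with $\widetilde J$.
This loss is one fixed smooth function, so any gradient-based optimizer applies unchanged.
The trained potential is an ordinary ANN potential with the original descriptors.

To compare the two losses, we stack $g$ and $z$ over the data set and regard $J$ and $\widetilde J$ as block diagonal.
Define the root-mean-square errors $\mathcal R=(2\mathcal L/\Na)^{1/2}$ and $\widetilde{\mathcal R}=(2\widetilde{\mathcal L}/\Na)^{1/2}$, with the energy loss being half the sum of squared energy errors.

\begin{corollary}\label{cor:train}
Let $\epsilon_J=\|J-\widetilde J\|$ and $\Gamma(w)=\|g(w)\|/\sqrt{\Na}$.
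For all weights $w$,
\begin{align}
 |\widetilde{\mathcal R}-\mathcal R|&\le\sqrt\alpha\,\epsilon_J\,\Gamma, \label{eq:rms}\\
 \|\nabla_w\widetilde{\mathcal L}-\nabla_w\mathcal L\|&\le\alpha\,\epsilon_J
 \Bigl\|\frac{\partial g}{\partial w}\Bigr\|\bigl(\|z\|+\|\widetilde J\|\,\|g\|\bigr). \label{eq:grad}
\end{align}
If $\tilde w$ minimizes $\widetilde{\mathcal L}$ over a set of weights and $w^*$ minimizes $\mathcal L$ over the same set, then
\begin{equation}\label{eq:opt}
 \mathcal R(\tilde w)\le\mathcal R(w^*)+\sqrt\alpha\,\epsilon_J\,[\Gamma(\tilde w)+\Gamma(w^*)].
\end{equation}
\end{corollary}

\begin{proof}
The energy residuals are the same in both losses, and $\tilde z-z=(\widetilde J-J)\tr g$.
The triangle inequality gives Eq.~\eqref{eq:rms}.
Equation~\eqref{eq:grad} follows from Eq.~\eqref{eq:loss} and $\widetilde J\tilde z-Jz=(\widetilde J-J)z+\widetilde J(\widetilde J-J)\tr g$.
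Applying Eq.~\eqref{eq:rms} to both sides of $\widetilde{\mathcal R}(\tilde w)\le\widetilde{\mathcal R}(w^*)$ gives Eq.~\eqref{eq:opt}.
\end{proof}

No convexity is needed, and the network need not be able to fit the data.
In case (a), $\epsilon_J$ can be made arbitrarily small at a polylogarithmic price.

\subsection{Message-passing potentials}

Part (a) extends to networks with a fixed number of layers whose messages have the form of Eq.~\eqref{eq:A}, with $c_{jd}$ replaced by smooth node features from the previous layer.
The forward pass uses the matrices $T[\phi_d]$.
The functions $\phi_d$ have the kernel form~\eqref{eq:kappa} below, so the proof applies to them as well.
The backward pass uses the transposed matrices and, through Eq.~\eqref{eq:J}, the matrices $T[\kappa_{d\beta}]$.

The loss and its weight gradient are therefore obtained from on-site operations and a cutoff-independent number of products with these fixed matrices and their transposes.
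Both depend smoothly on the matrix entries.
On a compact set of weights, approximating the matrices to within $\varepsilon$ thus changes them by at most a constant times $\varepsilon$.
This constant depends on the network and the structure, and it enters the cost only through $\ell$.

\section{Computational efficiency of mesh-based force training}

The two parts of Theorem~\ref{thm} complement each other.
The relative error of (b) falls as the cutoff grows, so (a) is needed only up to a cutoff that is set by the tolerance.

\begin{corollary}\label{cor:cost}
For $0<\tau\le\frac12$ and every cutoff radius, a training step with $\|J-\widetilde J\|\le\tau\nu/R$ costs
\begin{equation}
 \mathcal O\bigl(N_w+D\,\tau^{-1/2}\log^4(N/\tau)\bigr)
\end{equation}
operations per atom.
\end{corollary}

\begin{proof}
Let $C$ be the constant in (b).
If $C\eta\le\tau\nu/2$, use (b) with $n=\mathcal O(\log(1/\tau))$ chosen so that $C2^{-n}\le\tau/2$.
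Otherwise $\nu<2C\tau^{-1}\log\nu$, which implies $\nu=\mathcal O(\tau^{-1}\log(1/\tau))$.
Then (a) with $\varepsilon=\tau$ has $\ell=\mathcal O(\log(N/\tau))$ and costs $\mathcal O(D(\tau^{-1/2}\ell^{3/2}+\ell^4))$.
\end{proof}

Table~\ref{tab} compares the methods.
In contrast to augmentation, no factor $M$ multiplies the network cost, and there is no surrogate to fit and no displacement length to choose.
In contrast to direct summation, the linear dependence on $\Nl$ is removed.

\begin{table}[h]
\caption{\label{tab}\textbf{Operations per atom and epoch}, up to constant factors.
Here $\ell=\log(N\nu/\varepsilon)$, with $\varepsilon=\frac12$ in case (b).}
\begin{ruledtabular}
\begin{tabular}{lll}
Method & Cost & Error in $J$\\ \hline
Energy only & $N_w$ & forces not used\\
Taylor-ANN, GPR-ANN~\cite{cooper,yeu} & $N_wM$, subject to Eq.~\eqref{eq:M} & forces used indirectly\\
Direct, as counted in Ref.~\cite{yeu} & $N_w\Nl$ & none\\
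Direct, Eq.~\eqref{eq:loss}~\cite{smith} & $N_w+D\Nl$ & none\\
Theorem~\ref{thm}(a) & $N_w+D(\ell\sqrt{\Nl}+\ell^4)$ & $\varepsilon$ times one neighbor\\
Theorem~\ref{thm}(b) & $N_w+D\ell^4$ & $\mathcal O(\log\Nl)$ neighbors\\
Corollary~\ref{cor:cost} & $N_w+D\tau^{-1/2}\log^4(N/\tau)$ & fraction $\tau$ of all neighbors\\
\end{tabular}
\end{ruledtabular}
\end{table}

The table omits work that is done once before training.
For our method, one pass through the full neighbor list yields the $A_i$, the stored sums in Eq.~\eqref{eq:J}, and the shell list.
In addition, each smooth kernel is tabulated at $\mathcal O(\nu(na/h)^3)$ mesh points per distinct cell and Fourier transformed.
Augmentation needs $M+1$ passes through the neighbor list and the surrogate fit.

\section{Discussion}

Several ingredients of the method are established.
The contraction in Eq.~\eqref{eq:loss} is that of Smith et al.~\cite{smith}, and Lemma~\ref{lem:mesh} is a particle-mesh scheme of the precorrected-FFT type~\cite{pme,pfft}.
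Smoothing a kernel before fast summation goes back at least to Potts and Steidl~\cite{potts}, and the windows follow a classical construction~\cite{hormander}.
Lemma~\ref{lem:fourier} is a form of the large sieve inequality.
Lemma~\ref{lem:shell} adapts Falconer's Fourier estimate for distances~\cite{falconer}, which has been applied to discrete point sets before~\cite{ijl}.
The exponent $\frac12$ in (a) is also the one known, up to subpolynomial factors, for batched range searching with equal balls in three dimensions~\cite{agarwal}.
The contributions of this work are the splitting of descriptor kernels at the cutoff sphere, the worst-case error bound (b), and the resulting guarantees for force training.

The improvement is asymptotic.
The constants in our proofs are large and grow with the expansion order of the descriptor, and the method has not been implemented.
For the small cells and the cutoffs of 6.5 to 10.5~\AA{} in Ref.~\cite{yeu}, we expect direct evaluation of Eq.~\eqref{eq:loss} to be faster.
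Since both routes approximate or evaluate the same products, the cheaper one can be selected for each structure.

Assumption (A2) excludes symmetry functions with a cutoff on the distance between two neighbors~\cite{behler}, as well as radial filters computed by trainable nonlinear networks.
Our guarantees concern agreement with direct force training and do not capture any additional regularization that a GPR surrogate may provide.
Whether the exponent $\frac12$ is optimal remains open.

\section{Conclusions}

Training an ANN potential on all atomic forces does not require a traversal of the neighbor list in every step.
For condensed phases and finite-cutoff descriptors of the form (A2), the force loss and its gradient are available to any precision at a cost proportional to $\sqrt{\Nl}$, up to logarithms.
At polylogarithmic cost, the error is that of $\mathcal O(\log\Nl)$ neighbors.
The cutoff-independent scaling that motivates data augmentation can thus be obtained without synthetic data, and with a proven bound on the deviation from direct force training.

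\section{Methods}

By Eq.~\eqref{eq:J}, it suffices to approximate $T[\kappa]$ for a single kernel $\kappa=\kappa_{d\beta}$.
If each of the $3D$ matrices has error at most $\epsilon$, then $\|J-\widetilde J\|\le\sqrt{3D}\,\epsilon/R$.
We repeatedly use three elementary facts.
First, by (A1), a ball of radius $r$ contains at most $(1+2r/a)^3$ atoms.
Second, the norm of a matrix is at most the largest of its absolute row and column sums.
Third, $|f|\le f'$ pointwise implies $\|T[f]\|\le\|T[f']\|$.

\subsection{Kernel bounds and windows}

Differentiating Eq.~\eqref{eq:A} shows that, for $0<r<R$, the kernel $\kappa$ is a sum of two terms of the form
\begin{equation}\label{eq:kappa}
 \tilde u(r/R)\,p(\hat x),
\end{equation}
where $p$ is a polynomial and $\tilde u(\rho)$ is $u_d'(\rho)$ or $u_d(\rho)/\rho$.
Thus $\tilde u$ has at most a simple pole at $0$ and a zero of order at least $q$ at $1$.
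For a unit vector $e$, the expression~\eqref{eq:kappa} at $x+\zeta e$ extends analytically to complex $|\zeta|\le r/C$, where it is bounded by $CR/r$.
Cauchy's estimate gives
\begin{equation}\label{eq:cauchy}
 |\partial_e^j\kappa(x)|\le C\,j!\,(C/r)^j\,R/r\qquad(0<r<R,\ j\ge0).
\end{equation}
Summing the case $j=0$ over dyadic shells gives $\|T[\kappa]\|\le C\nu$, and hence $\|J\|\le C\nu/R$.

Fix $n\ge2$.
Take a fixed smooth radial probability density, scaled to have support in the ball of radius $\delta/2$.
Let $m_\delta$ be its convolution with $n$ copies of the uniform density on the ball of radius $\delta/(2n)$.
Then $m_\delta$ is smooth, radial, and supported in $r\le\delta$.
A directional derivative of the uniform density on a ball of radius $t$ has total variation $3/(2t)$.
Placing the derivatives either on distinct balls or on the smooth factor gives
\begin{equation}\label{eq:moll}
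 \|\partial_e^jm_\delta\|_{L^1}\le(3n/\delta)^j\quad(j\le n),\qquad
 \|\partial_e^jm_\delta\|_{L^1}\le C\delta^{-j}\quad(j\le3),
\end{equation}
where $C$ does not depend on $n$.

For $0<h\le a$, define
\begin{equation}
 \theta_h=\mathbf 1_{\{h/2\le r\le R-h/2\}}*m_{h/4},\qquad
 k_h=\kappa\,\theta_h,\qquad
 \psi_h=\kappa\,(1-\theta_h)\,\mathbf 1_{\{r\ge h\}} .
\end{equation}
The radial window $\theta_h$ vanishes for $r\le h/4$ and for $r\ge R-h/4$, and it equals one for $3h/4\le r\le R-3h/4$.
Hence $\psi_h$ is supported in the shell $R-h\le r\le R$, and $|\psi_h|\le C(h/R)^q$.
No two atoms are closer than $h$, so
\begin{equation}\label{eq:split}
 T[\kappa]=T[k_h]+T[\psi_h].
\end{equation}

We call a kernel $k\in C^n(\mathbb R^3)$ \emph{smooth on the scale $h$} if it vanishes for $r\le h/4$ and for $r\ge R+a$, and if, for all unit vectors $e$,
\begin{equation}\label{eq:smooth}
 |\partial_e^nk(x)|\le C\,(R/r)\,(C_1n/h)^n
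\end{equation}
with a constant $C_1\ge1$.
The kernel $k_h$ has this property by the Leibniz rule, Eqs.~\eqref{eq:cauchy} and~\eqref{eq:moll}, the bound $j!\le n^j$, and the fact that $r\ge h/4$ on its support.

\subsection{Mesh summation}

\begin{lemma}\label{lem:mesh}
If $k$ is smooth on the scale $h\le a$, there is a matrix $\widetilde T$ with $\|T[k]-\widetilde T\|\le C2^{-n}\nu$.
Products with $\widetilde T$ and $\widetilde T\tr$ cost $\mathcal O\bigl((na/h)^3\log(Nna/h)\bigr)$ operations per atom.
\end{lemma}

\begin{proof}
Put $\Delta=h/(64C_1n)$.
Divide each cell vector into the least power-of-two number of equal steps of length at most $\Delta$.
Since $|b_\beta|\ge a>\Delta$, the resulting mesh has at most $8|b_1||b_2||b_3|/\Delta^3\le CN(na/h)^3$ points per cell.

Interpolate $k(y-x)$ in each of the six coordinates of $x$ and $y$ along the cell vectors, using $n$ consecutive nodes whose span contains the coordinate.
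Summing the interpolant over periodic images gives $\widetilde T=W\tr HW$.
Here $W$ spreads each atom onto $n^3$ nodes with its Lagrange weights, and $H$ is the cyclic convolution with the periodized table of $k$.
Applying $H$ or $H\tr$ by fast Fourier transform gives the stated cost.

In one dimension, the node polynomial is at most $n!\,\Delta^n$ in magnitude on the span of the nodes.
The interpolation error is therefore at most $\Delta^n$ times the supremum of the $n$th derivative.
The $j$th Lagrange polynomial is bounded by $\binom{n-1}{j}$ on the span, so each of the six interpolation operators $I_1,\dots,I_6$ has supremum norm at most $2^n$.
All differences of stencil points lie within $6n\Delta<h/10$ of $y-x$.
For a pair at distance $r\ge a$, the identity $1-I_1\cdots I_6=\sum_lI_1\cdots I_{l-1}(1-I_l)$ and Eq.~\eqref{eq:smooth} bound the error by
\[
 6\cdot2^{5n}\Delta^n\,C\,(R/r)\,(C_1n/h)^n\le C\,2^{-n}R/r .
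\]
For $r=0$ and for $r>R+2a$, both $k$ and its interpolant vanish.
The absolute row and column sums of the error are thus at most $C2^{-n}\nu$.
\end{proof}

\subsection{Matrix norms from Fourier transforms}

Let $\hat f(\xi)=\int f(x)e^{-i\xi\cdot x}\,dx$.
The Gaussian $\gamma_t(x)=(2\pi t^2)^{-3/2}e^{-r^2/2t^2}$ has $\hat\gamma_t(\xi)=e^{-t^2|\xi|^2/2}$.

\begin{lemma}\label{lem:fourier}
Let $f$ be a Schwartz function with $|\hat f(\xi)|\le\int\hat\gamma_t(\xi)\,d\mu(t)$ for a positive measure $\mu$ on $(0,\infty)$.
Then
\[
 \|T[f]\|\le C\int(t^{-3}+a^{-3})\,d\mu(t).
\]
\end{lemma}

\begin{proof}
For $y\in\mathbb R^N$, put $S_y(\xi)=\sum_jy_je^{i\xi\cdot x_j}$, and let $V$ be the cell volume.
Poisson summation over the reciprocal lattice gives
\[
 y\tr T[f]\,y'=\frac1V\sum_\xi\hat f(\xi)\,\overline{S_y(\xi)}\,S_{y'}(\xi).
\]
Insert the bound on $\hat f$ and apply the Cauchy--Schwarz inequality for each $t$.
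This yields
\[
 |y\tr T[f]\,y'|\le\int\bigl(y\tr T[\gamma_t]\,y\bigr)^{1/2}\bigl(y'^{\mathsf T}T[\gamma_t]\,y'\bigr)^{1/2}d\mu(t)
 \le\|y\|\,\|y'\|\int\|T[\gamma_t]\|\,d\mu(t).
\]
By the packing bound, every row sum of the symmetric matrix $T[\gamma_t]$ is at most
\[
 (2\pi t^2)^{-3/2}\int_0^\infty(1+2r/a)^3\,\frac r{t^2}\,e^{-r^2/2t^2}\,dr\le C(t^{-3}+a^{-3}).\qedhere
\]
\end{proof}

\subsection{Atoms in a thin shell}

\begin{lemma}\label{lem:shell}
Let $0<h\le a$, and let $f$ be supported in $R-h\le r\le R$ with $|f|\le1$.
Then
\[
 \max\bigl\{\|T[f]\|,\ \|T[f*m_a]\|\bigr\}\le C\bigl(R/h+hR^2/a^3\bigr).
\]
The number of pairs per cell with distance in $[R-h,R]$ is at most $CN(R/h+hR^2/a^3)$.
\end{lemma}

\begin{proof}
Let $B$ be $5h$ times the convolution of $\gamma_h$ with the surface measure of the sphere of radius $R$.
Explicitly,
\[
 B(x)=\frac{5R}{\sqrt{2\pi}\,r}\Bigl[e^{-(r-R)^2/2h^2}-e^{-(r+R)^2/2h^2}\Bigr].
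\]
On the shell, $B\ge5(2\pi)^{-1/2}(e^{-1/2}-e^{-9/2})>1$.
Hence $|f|\le B$ and $|f*m_a|\le B*m_a$.

The Fourier transform of the surface measure is $4\pi R\sin(R|\xi|)/|\xi|$.
Moreover, $\min(R,|\xi|^{-1})\le e^{1/2}\int_0^R\hat\gamma_t(\xi)\,dt$ and $|\hat m_a|\le1$.
The transforms of $B$ and $B*m_a$ are therefore bounded by $ChR\int_0^R\hat\gamma_{\sqrt{t^2+h^2}}\,dt$.
By Lemma~\ref{lem:fourier}, both matrices have norm at most
\[
 ChR\int_0^R\bigl[(t^2+h^2)^{-3/2}+a^{-3}\bigr]dt\le C\bigl(R/h+hR^2/a^3\bigr).
\]
The number of pairs is at most $\sum_{ij}T[B]_{ij}\le N\|T[B]\|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm}(a)}

Choose $n=\lceil\log_2(C\nu/\varepsilon)\rceil=\mathcal O(\ell)$ with a sufficiently large $C$, and set $h=a\min(1,\ell\nu^{-1/6})$.
In Eq.~\eqref{eq:split}, apply $T[\psi_h]$ exactly from the list of shell pairs, and approximate $T[k_h]$ by Lemma~\ref{lem:mesh}.
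The error in $J$ is then at most $\varepsilon/R$.

We have $(na/h)^3=\mathcal O(\ell^3+\sqrt\nu)$ and $\log(Nna/h)=\mathcal O(\ell)$, so the mesh costs $\mathcal O(\ell^4+\ell\sqrt\nu)$ operations per atom.
Since $R/h\le\sqrt\nu$ and $hR^2/a^3\le\ell\sqrt\nu$, the list has $\mathcal O(\ell\sqrt\nu)$ entries per atom by Lemma~\ref{lem:shell}.
Multiplying by the number $3D$ of kernels gives the operation count.
The stored tables, interpolation weights, and list obey the same bound.
\qed

\subsection{Proof of Theorem~\ref{thm}(b)}

Set $k=k_a+\psi_a*m_a$.
The second term is supported in $R-2a\le r\le R+a$, and its $n$th derivatives are at most $C(3n/a)^n$ by Eq.~\eqref{eq:moll}.
Thus $k$ is smooth on the scale $a$, and Lemma~\ref{lem:mesh} provides the stated cost and the error term $C2^{-n}\nu$.
By Eq.~\eqref{eq:split}, it remains to show that
\begin{equation}\label{eq:goal}
 \|T[\psi_a-\psi_a*m_a]\|\le C\eta .
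\end{equation}
Put $h_l=2^{-l}a$, and let $l_*=\mathcal O(\log\nu)$ be the first index with $h_{l_*}\le a\nu^{-1/6}$.
We decompose the shell into layers,
\[
 \psi_a=\sum_{l<l_*}\chi_l+\psi_{h_{l_*}},\qquad\chi_l=\psi_{h_l}-\psi_{h_{l+1}} .
\]

\emph{The thinnest layer.}
For $h=h_{l_*}$, we have $h^2\le a^3/R$ and hence $hR^2/a^3\le R/h$.
Lemma~\ref{lem:shell} and $|\psi_h|\le C(h/R)^q$ give
\begin{equation}\label{eq:last}
 \|T[\psi_h-\psi_h*m_a]\|\le C(h/R)^{q-1}.
\end{equation}

\emph{Fourier transform of the other layers.}
Fix $l<l_*$ and write $h=h_l$.
The function $\chi_l$ equals $\kappa(\theta_{h/2}-\theta_h)$ for $r\ge R/2$ and vanishes otherwise.
It is therefore a sum of two terms $U(r)p(\hat x)$, with $U$ smooth and supported in $[R-h,R]$.
The zero of $\tilde u$ at $1$ and the second bound in Eq.~\eqref{eq:moll} imply
\[
 |U^{(j)}|\le C(h/R)^qh^{-j}\qquad(j\le3).
\]
The transform of each term is
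\[
 \int U(r)\,r^2\,Q(|\xi|r)\,dr,\qquad Q(\zeta)=\int_{-1}^1P(s)\,e^{-i\zeta s}\,ds ,
\]
where $P(s)$ is the integral of $p$ over the azimuth about $\xi$ at polar cosine $s$.
This is a polynomial of degree at most $\deg p$, and its coefficients are bounded uniformly in the direction of $\xi$.
Repeated integration by parts in $s$ expresses $Q(\zeta)$ exactly as a combination of $\zeta^{-j}e^{\pm i\zeta}$, $1\le j\le\deg p+1$, with bounded coefficients.

For $R|\xi|\ge1$, we bound each resulting radial integral either directly or after three integrations by parts in $r$.
Each integration by parts gains a factor $C/(h|\xi|)$, so
\begin{equation}\label{eq:decay}
 |\hat\chi_l(\xi)|\le C(h/R)^q\,\frac{hR}{|\xi|}\,(1+h|\xi|)^{-3}.
\end{equation}
For $R|\xi|<1$, the same inequality follows from $\|\chi_l\|_{L^1}\le C(h/R)^qhR^2$.

\emph{Cancellation.}
Since $m_a$ is a probability density supported in $r\le a$, we have $|1-\hat m_a(\xi)|\le\min(2,a|\xi|)$.
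By Eq.~\eqref{eq:decay}, the transform of $\chi_l-\chi_l*m_a$ is at most $C(h/R)^qhR$ times
\begin{equation}\label{eq:major}
 \frac{\min(a,|\xi|^{-1})}{(1+h|\xi|)^{3}}
 \le C\int_h^{2a}\hat\gamma_t(\xi)\,dt+\frac C{h^3}\int_0^ht^3\,\hat\gamma_t(\xi)\,dt .
\end{equation}
To verify Eq.~\eqref{eq:major} for $h|\xi|\le1$, let $t_0=\min(a,|\xi|^{-1})\in[h,a]$ and restrict the first integral to $[t_0,2t_0]$, which contributes at least $e^{-2}t_0$.
For $h|\xi|>1$, restrict the second integral to $[0,|\xi|^{-1}]$, which contributes at least $e^{-1/2}|\xi|^{-4}/4$.

Lemma~\ref{lem:fourier} now gives
\begin{align}
 \|T[\chi_l-\chi_l*m_a]\|
 &\le C(h/R)^qhR\Bigl[\int_h^{2a}(t^{-3}+a^{-3})\,dt+h^{-3}\int_0^h(1+t^3a^{-3})\,dt\Bigr]\nonumber\\
 &\le C(h/R)^q\,hR\,h^{-2}=C(h/R)^{q-1}.\label{eq:layer}
\end{align}
Adding Eqs.~\eqref{eq:last} and~\eqref{eq:layer} bounds the left-hand side of Eq.~\eqref{eq:goal} by $C\sum_{l\le l_*}(h_l/R)^{q-1}$.
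For $q=1$, the sum equals $l_*+1=\mathcal O(\log\nu)$.
For $q\ge2$, it is at most $2(a/R)^{q-1}=2\nu^{-(q-1)/3}$.
This proves Eq.~\eqref{eq:goal}.
\qed

\end{document}
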